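# A converse theorem for GL(n) without functional equations, and applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the Euler products of degree $n$ over a number field that come from cuspidal automorphic representations of $\mathrm{GL}(n)$. The criterion involves only the analytic continuation and the growth of their twists by $\mathrm{GL}(m)$, $m\le n$. No functional equation, gamma factor or central character is assumed. As an application we obtain, for every $n$, a converse theorem in which the root numbers are not prescribed.

## 1. Introduction

A converse theorem recognizes an automorphic representation from the analytic behavior of its twisted $L$-functions. Since Hecke and Weil, the main hypothesis has been a family of exact functional equations. To write them down one needs local factors at the ramified and archimedean places, and one needs every root number. We ask how much of this information is necessary.

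Let $k$ be a number field of degree $d$, with adele ring $\mathbb A$. Let $\mathcal C(r)$ be the set of unitary cuspidal automorphic representations of the groups $\mathrm{GL}_m(\mathbb A)$, $1\le m\le r$. The standard result is the following.

**Theorem 1.1** (Cogdell and Piatetski-Shapiro [CPS1], [CPS2]). *Let $n\ge3$. Let $\Pi$ be an irreducible admissible representation of $\mathrm{GL}_n(\mathbb A)$ with automorphic central character, whose $L$-function converges in a half-plane. Suppose that for all $\tau\in\mathcal C(n-2)$ the functions $L(s,\Pi\times\tau)$ and $L(s,\Pi^\vee\times\tau^\vee)$ are entire, are bounded in vertical strips, and satisfy*
$$L(s,\Pi\times\tau)=\epsilon(s,\Pi\times\tau)L(1-s,\Pi^\vee\times\tau^\vee).$$
*Then $\Pi$ is cuspidal automorphic.*

Booker [Bo] showed that, for holomorphic modular forms, the root numbers in Weil's converse theorem may be left unspecified. Agarwal and Krishnamurthy [AK] extended this to $\mathrm{GL}(2)$ over global fields. Both results keep the functional equations up to scalars. To our knowledge, no result of this kind was known for $n\ge3$.

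We shall remove the functional equations altogether, for every $n\ge2$. Let $S$ be a finite set of places containing the archimedean ones. For $v\notin S$ let
$$A_v=\mathrm{diag}(q_v^{-z_{v,1}},\dots,q_v^{-z_{v,n}}),\qquad |\mathrm{Re}\,z_{v,j}|\le b, \tag{1.1}$$
with $b$ independent of $v$. For $\tau\in\mathcal C(n)$ put
$$L^S(s,A\times\tau)=\prod_{v\notin S}\prod_{j=1}^nL(s+z_{v,j},\tau_v).$$
This product converges for $\mathrm{Re}\,s>b+3/2$.

Let $C_f(\tau)$ be the norm of the conductor of $\tau$. For each embedding $\iota:k\to\mathbb C$, let $(\mu_{\iota,i})_i$ be the corresponding component of the infinitesimal character of $\tau$. The analytic conductor is
$$C(\tau)=C_f(\tau)C_\infty(\tau),\qquad C_\infty(\tau)=\prod_{\iota,i}(1+|\mu_{\iota,i}|).$$
For real $y$ we write $\tau_y=\tau\otimes|\det|^{iy}$.

**Theorem 1.2** (The converse theorem without functional equations). *The $A_v$, $v\notin S$, are the Satake parameters of a cuspidal automorphic representation of $\mathrm{GL}_n(\mathbb A)$ if and only if the following two conditions hold.*

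(a) *For every $\tau\in\mathcal C(n)$, the function $L^S(s,A\times\tau)$ continues to a meromorphic function of finite order with finitely many poles. There is a finite set $\mathcal E$ of unitary cuspidal representations of $\mathrm{GL}_n(\mathbb A)$ such that it is entire unless $\tau_y\in\mathcal E$ for some $y$.*

(b) *There is $\kappa<n+1$ such that, for every sufficiently large real $\sigma$,*
$$L^S(-\sigma,A\times\tau)\ll_\sigma C(\tau)^{\kappa\sigma}\qquad(\tau\in\mathcal C(n)).$$

A functional equation of the usual shape gives (b) for every $\kappa>n$, whatever its root number is. This leads to our main application.

**Theorem 1.3** (The converse theorem without root numbers). *Let $\Pi$ be an irreducible admissible representation of $\mathrm{GL}_n(\mathbb A)$ whose Satake parameters satisfy (1.1). Suppose that the complete functions $L(s,\Pi\times\tau)$, $\tau\in\mathcal C(n)$, have the continuation described in* (a)*, and that*
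$$L(s,\Pi\times\tau)=w(\tau)D(\tau)^{1/2-s}L(1-s,\Pi^\vee\times\tau^\vee). \tag{1.2}$$
*Here $w(\tau)\in\mathbb C^\times$ and $D(\tau)>0$ are arbitrary numbers with $|w(\tau)|\ll C(\tau)^B$ and $D(\tau)\ll C_f(\tau)^\kappa$, for some fixed $B$ and $\kappa<n+1$.*

*Then there is a cuspidal automorphic representation $\Pi'$ such that $\Pi'_v\cong\Pi_v$ at every finite place where $\Pi_v$ is unramified or generic.*

Note that we twist up to rank $n$. This is more than Theorem 1.1 requires, and for $n=2$ it is more than [Bo] and [AK] require. Our theorems therefore do not contain those results, and we do not know whether the rank can be lowered.

The use of full rank comes from Jiang and Soudry's proof of the local converse theorem for $\mathrm{SO}(2n+1)$. In [JiS, §3.5] two families of gamma factors are compared only up to an unknown exponential. That suffices there, because the representation is identified by a pole of a twist of full rank, and an exponential does not affect a pole. We apply this principle globally, and we use their local argument at the ramified places in Theorem 1.3.

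Detecting a cusp form by a pole of a convolution of equal rank also occurs in the converse theorems of Venkatesh [V], Booker, Farmer and Lee [BFL], and Blomer and Leung [BL]. Those works start from functional equations or summation formulas.

Here is an outline of the argument. We attach to $A$ a space of Poincaré series whose spectral coefficients are the twisted $L$-functions. By (a) and (b), an additive twist of such a series agrees with the contribution of the poles, up to a negligible error, provided that its frequency $\alpha\in\mathbb A^n$ has small height. The value of the twisted series at the identity depends only on $\alpha$ modulo $k^n$. Since $\kappa<n+1$, every class contains a frequency of small height, and this forces a pole to exist. Certain classes contain two such frequencies. Comparing them shows that the polar term has the Hecke eigenvalues prescribed by $A$.

Section 2 contains the local estimates and Section 3 the global one. Section 4 proves that (a) and (b) are sufficient. Their necessity and Theorem 1.3 are proved in Section 5.

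## 2. Local zeta integrals

Let $G=\mathrm{GL}_n$ and let $U$ be its upper triangular unipotent subgroup. Fix a nontrivial character $\psi$ of $\mathbb A/k$, and put $\psi(u)=\psi(\sum u_{i,i+1})$ on $U$. Let $e$ be the row $(0,\dots,0,1)$, let $P$ be its stabilizer, and let $f$ be the column ${}^t(1,0,\dots,0)$. Absolute values are normalized so that the product formula holds, and vectors carry the maximum norm.

### 2.1. Basic facts

Let $v$ be finite. We omit it from the notation where possible. Let $\pi$ be an irreducible generic representation or an unramified principal series of $G(k_v)$. Let $\tau$ be an irreducible unitary generic representation of $G(k_v)$.

For $W\in\mathcal W(\pi,\psi)$ and a Schwartz function $\Phi$ on row vectors, put $\widehat\Phi(y)=\int\Phi(x)\psi(xy)\,dx$ and
$$F_{W,\Phi}(g)=W(g)\Phi(eg),\qquad F^\flat_{W,\Phi}(g)=|\det g|^{-1}W(g)\widehat\Phi(g^{-1}f).$$
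For $W'\in\mathcal W(\tau,\psi^{-1})$ put
$$Z(s,F,W')=\int_{U\backslash G}F(g)W'(g)|\det g|^s\,dg.$$

**Theorem 2.1** ([JPSS, Theorems 2.7 and 3.1], [JS]).

(1) *The integral $Z(s,F_{W,\Phi},W')$ converges for $\mathrm{Re}\,s\gg0$, and $Z(s,F^\flat_{W,\Phi},W')$ converges for $\mathrm{Re}\,s\ll0$. Both are rational in $q^{-s}$, and*
$$Z(s,F^\flat_{W,\Phi},W')=\pm\gamma(s,\pi\times\tau,\psi)Z(s,F_{W,\Phi},W'),$$
*with a sign independent of $W,W',\Phi$.*

(2) *If $\pi$ is induced from $|\cdot|^{z_1},\dots,|\cdot|^{z_n}$, then $\gamma(s,\pi\times\tau,\psi)=\prod_j\gamma(s+z_j,\tau,\psi)$. Moreover $Z(s,F_{W,\Phi},W')/\prod_jL(s+z_j,\tau)$ is a Laurent polynomial in $q^{-s}$, equal to $1$ for normalized unramified data.*

Part (1) is the usual functional equation after the substitution $g\mapsto w_n{}^tg^{-1}$, where $w_n$ is the long Weyl element.

We also use some standard bounds. The inverse roots of $L(s,\tau)$ have absolute value between $q^{-n}$ and $q^{1/2}$. If $C(\tau)$ is the norm of the local conductor and $\psi$ has conductor $\mathfrak p^{-\delta}$, then
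$$\epsilon(s,\tau,\psi)=\epsilon(\tfrac12,\tau,\psi)\,(C(\tau)q^{n\delta})^{1/2-s},\qquad|\epsilon(\tfrac12,\tau,\psi)|=1. \tag{2.1}$$

Write $g\in Ua\,G(\mathfrak o)$ with $a=\mathrm{diag}(a_i)$, and put $\|a\|=\prod_i\max(|a_i|,|a_i|^{-1})$. A Whittaker function is bounded by $c\|a\|^B$ and vanishes unless $|a_i|\le c|a_{i+1}|$ for all $i$. For a normalized spherical function, Shintani's formula [Sh] allows $c=1$, with $B$ depending only on $n$ and $\max|\mathrm{Re}\,z_j|$. For unitary generic representations, $B$ depends only on $n$.

Let $\mathcal D_v$ be the space of smooth functions with $F(ug)=\psi(u)F(g)$ and compact support modulo $U$.

**Lemma 2.1.** *Let $\pi$ be irreducible and generic. Every $F\in\mathcal D_v$ is a finite sum of functions $F_{W,\Phi}$ with $W\in\mathcal W(\pi,\psi)$ and $\Phi$ vanishing near $0$.*

*Proof.* Let $g_0\in G$. By the theorem of Gelfand and Kazhdan on the Kirillov model (see [BZ]), some $W$ agrees with $F$ on $Pg_0$. Both functions are right invariant under a compact open subgroup $K'$. Hence they agree on $\{g:eg\in eg_0K'\}$. Partition the compact open set $e\cdot\mathrm{supp}\,F$ into finitely many compact open pieces, each inside such an orbit, and take their characteristic functions for the $\Phi$. ∎

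### 2.2. Additive twists and conductors

For a column $\alpha\in k_v^n$ put $\Phi_\alpha(x)=\Phi(x)\psi(x\alpha)$ and $h_v=\max(1,\|\alpha\|)$. Then $\widehat{\Phi_\alpha}(y)=\widehat\Phi(y+\alpha)$.

Since $\|eg\|=|a_n|$ and $\|g^{-1}f\|=|a_1|^{-1}$, there is a power $c_v\ge1$ of $q$, independent of $\alpha$, such that
$$\mathrm{supp}\,F_{W,\Phi_\alpha}\subset\{|a_i|\le c_v\ \ \forall i\},\qquad \mathrm{supp}\,F^\flat_{W,\Phi_\alpha}\subset\{|a_i|\ge(c_vh_v)^{-1}\ \ \forall i\}, \tag{2.2}$$
and both functions are bounded by $c_v\|a\|^B$. For normalized unramified $W,\Phi,\psi$ we may take $c_v=1$.

**Proposition 2.1.** *Let $\pi$ be an unramified principal series. If $Z(s,F_{W,\Phi_\alpha},W')\not\equiv0$ for some $W'$, then $C(\tau)q^{n\delta}\le c_v^2h_v$.*

*Proof.* Put $T=q^{-s}$ and let $Q(T)$ be the Laurent polynomial of Theorem 2.1(2). By (2.2), its exponents are at least $-n\log_qc_v$. The functional equation gives
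$$\frac{Z(s,F^\flat_{W,\Phi_\alpha},W')}{\prod_jL(1-s-z_j,\tau^\vee)}=\pm Q(T)\prod_j\epsilon(s+z_j,\tau,\psi).$$
The inverse of the denominator is a polynomial in $T^{-1}$. So, by (2.2), the exponents on the left are at most $n\log_q(c_vh_v)$. By (2.1), the product of epsilon factors is a monomial of degree $n\log_q(C(\tau)q^{n\delta})$. Comparing exponents gives the claim. ∎

**Proposition 2.2.** *Fix $\tau$ and $F\in\mathcal D_v$, and put $F_\alpha(g)=F(g)\psi(eg\alpha)$. If $\|\alpha\|$ is large enough, then $Z(s,F_\alpha,W')=0$ for all $s$ and all $W'$.*

*Proof.* By Lemma 2.1 we may assume that $F=F_{W,\Phi}$, with $\pi$ supercuspidal and $\Phi$ vanishing near $0$. Then $Z(s,F_\alpha,W')$ is a Laurent polynomial in $T$ whose exponents are bounded independently of $\alpha$ and $W'$.

For large $\alpha$ we have $|a_1|^{-1}=\|\alpha\|$ on the support of $F^\flat_{W,\Phi_\alpha}$. Since $W$ has compact support modulo $U$ and the center, $|\det g|\asymp\|\alpha\|^{-n}$ there. The dual integral therefore vanishes at $T=0$ to order at least $n\log_q\|\alpha\|-O(1)$. As $\gamma(s,\pi\times\tau,\psi)$ is a fixed nonzero rational function, both integrals must vanish once $\|\alpha\|$ is large. ∎

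### 2.3. The archimedean places

Define $\mathcal D_\infty$ on $G(k_\infty)$ in the same way as $\mathcal D_v$. The next lemma replaces Proposition 2.1. The relation it expresses between frequency and analytic conductor is in the spirit of the analytic newvectors of Jana and Nelson [JN].

**Lemma 2.2.** *For each integer $M\ge1$ there is a finite subset $\mathfrak z_M$ of the center of the enveloping algebra of $G(k_\infty)$ with the following properties.*

(1) *If $\chi_\tau$ is the infinitesimal character of $\tau$, then $C_\infty(\tau)^M\ll\sum_{\mathcal Z\in\mathfrak z_M}|\chi_\tau(\mathcal Z)|$. The transpose of $\mathcal Z\in\mathfrak z_M$ is $\pm\mathcal Z$.*

(2) *For fixed $F\in\mathcal D_\infty$, all $\beta\in k_\infty^n$ and all $\mathcal Z\in\mathfrak z_M$,*
$$\sup_g\big|\mathcal Z\big(F(g)\psi(eg\beta)\big)\big|\ll\prod_{v\mid\infty}\max(1,\|\beta_v\|_v)^M.$$

*Proof.* The complexified Lie algebra is $\bigoplus_\iota\mathfrak{gl}_n(\mathbb C)$. In the factor $\iota$ consider the Capelli determinant
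$$\sum_{w\in S_n}\mathrm{sgn}(w)\prod_{i=1}^n\Big(E_{w(i),i}+\big(u+\tfrac{n+1}2-i\big)\delta_{w(i),i}\Big)=\sum_{l=0}^n\mathcal Z_{\iota,l}\,u^{n-l}.$$
It is central and acts by $\prod_i(u+\mu_{\iota,i})$; see [HU]. Let $\mathfrak z_M$ consist of the products $\prod_\iota\mathcal Z_{\iota,l_\iota}^M$. The Mahler measure of a polynomial is at most the sum of the absolute values of its coefficients, and transposition replaces $\mu$ by $-\mu$. This proves (1).

For (2), it is enough to let $g$ range over a compact set, by left equivariance. A central element may be computed with derivatives on the left. The left derivative along $E_{ij}$ kills $\psi(eg\beta)$ if $i<n$. If $i=n$, it multiplies $\psi(eg\beta)$ by a real-linear function of $g_v\beta_v$. Left derivatives preserve the space of such linear functions. Each monomial of $\mathcal Z_{\iota,l}$ contains at most one factor $E_{nj}$.

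The result is therefore $\psi(eg\beta)$ times a polynomial in $\beta$ with smooth coefficients, of degree at most $M[k_v:\mathbb R]$ in $\beta_v$. This proves (2). ∎

## 3. Poincaré series and poles of twisted L-functions

In Sections 3 and 4 we assume (a) and (b). We may take $\kappa\ge n$.

Both conditions survive an enlargement of $S$, since an inverse local factor is entire and is bounded in vertical strips uniformly in $\tau$. Until §4.4 we assume that $S$ contains a finite place $v_0$, and that $\psi_v$ has conductor $\mathfrak o_v$ for $v\notin S$.

### 3.1. The Poincaré series

For $v\notin S$, let $W_v^\circ$ be the normalized spherical Whittaker function with parameter $A_v$, and let $\omega_v$ be its central character. Let $\mathcal W_v$ be the span of its right translates. This space lies in the Whittaker model of the principal series with the $\mathrm{Re}\,z_{v,j}$ in decreasing order. Let $\mathcal T_v$ be the span of the $F_{W,\Phi}$ with $W\in\mathcal W_v$, and put $F_v^\circ=F_{W_v^\circ,\mathbf 1_{\mathfrak o^n}}$.

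For finite $v\in S$ put $\mathcal T_v=\mathcal D_v$ and $z_{v,j}=0$. The corresponding principal series is irreducible. By Lemma 2.1, $\mathcal T_v$ is spanned by those of its elements that have the form $F_{W,\Phi}$ for this principal series.

Put
$$\mathcal T=\mathcal D_\infty\otimes{\bigotimes_{v<\infty}}'\,\mathcal T_v,$$
the product being restricted with respect to the $F_v^\circ$. This space is stable under right translation by $G(\mathbb A)$, and under multiplication by $\psi(eg\alpha)$ for $\alpha\in\mathbb A^n$.

We call $F\in\mathcal T$ *elementary* if $F=F_\infty\otimes\bigotimes_vF_{W_v,\Phi_v}$. For such $F$ we put $F^\flat=F_\infty\otimes\bigotimes_vF^\flat_{W_v,\Phi_v}$, leaving the archimedean factor unchanged. Define
$$\Theta(F)(g)=\sum_{\gamma\in U(k)\backslash G(k)}F(\gamma g),$$
and define $\Theta(F^\flat)$ likewise. When $|\det g|$ is confined to a compact interval, (2.2) shows that $F$ and $F^\flat$ have compact support modulo $U(k)$. So the sums are locally finite, and on that region they have compact support modulo $G(k)$.

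Write $G(\mathbb A)=G(\mathbb A)^1\times\{z_t\}$, where $z_t$ is the positive archimedean scalar with $|\det z_t|=t$. Put $[G]=G(k)\backslash G(\mathbb A)^1$. We write Langlands' Plancherel formula [MW2] as
$$\int_{[G]}|H|^2=\int\Big|\int_{[G]}H\varphi\Big|^2d\varphi. \tag{3.1}$$
Here $\varphi$ runs over orthonormal $K$-finite bases of the discrete spectrum and of the unitary Eisenstein series, and $d\varphi$ is a positive measure. We extend $\varphi$ trivially on the $z_t$.

Let $W_\varphi$ be the $\psi^{-1}$-Whittaker coefficient of $\varphi$. By [MW1] it vanishes unless $\varphi$ belongs to a representation $\tau$ induced from unitary cuspidal representations $\tau_1,\dots,\tau_r$, with $r\ge1$. In that case the local components of $\tau$ are irreducible, unitary and generic, and $W_\varphi$ is a finite sum of products of local Whittaker functions. Both $C(\tau)$ and $L^S(s,A\times\tau)$ are the products of the corresponding quantities for the $\tau_i$.

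Unfolding gives, for $\mathrm{Re}\,s\gg0$,
$$Z(s,F,\varphi):=\int_0^\infty\!\!\int_{[G]}\Theta(F)(gz_t)\varphi(g)\,dg\;t^s\frac{dt}t=\int_{U(\mathbb A)\backslash G(\mathbb A)}FW_\varphi|\det|^s.$$
By Theorem 2.1 and the compactness of the supports at $S$,
$$Z(s,F,\varphi)=L^S(s,A\times\tau)\,Z^0(s,F,\varphi), \tag{3.2}$$
where $Z^0$ is entire and rapidly decreasing in vertical strips.

The same integral defines $Z(s,F^\flat,\varphi)$ in a left half-plane. By the bounds in §2.1, this half-plane can be chosen independently of $\varphi$.

### 3.2. The polar part

Normalize the members of $\mathcal E$ to be trivial on the $z_t$. Let $\mathcal A$ be the span of the functions
$$\phi\,|\det|^{-s}(\log|\det|)^j,$$
where $s\in\mathbb C$, $j\ge0$, and $\phi$ is a smooth vector in $\bar\tau$ for some $\tau\in\mathcal E$.

**Proposition 3.1.** *There is a linear map $R:\mathcal T\to\mathcal A$, commuting with right translations and archimedean derivatives, with the following properties.*

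(1) *For all large $\sigma$,*
$$\int_{G(k)\backslash G(\mathbb A)}|\Theta(F)-R(F)|^2|\det|^{-2\sigma}=\frac1{2\pi}\iint|Z(-\sigma+iy,F,\varphi)|^2\,dy\,d\varphi.$$

(2) *Let $F$ be a pure tensor. If $Z(s,F_{v_0},W')\equiv0$ for all $\tau\in\mathcal E$ and all $W'\in\mathcal W(\tau_{v_0},\psi^{-1})$, then $R(F)=0$.*

*Proof.* Let $\tau\in\mathcal E$. The functional $\varphi\mapsto Z^0(s,F,\varphi)$ on $\tau$ factors through the vectors of a fixed finite level. On these vectors it is a finite combination, with entire coefficients, of archimedean integrals against $F_\infty|\det|^s$. Each such integral is the pairing of a cusp form with a bounded function of compact support.

The functional is therefore bounded in the $L^2$-norm, locally uniformly in $s$. So it is given by integration against a vector $Z^0_\tau(s,F)$ in the closure of $\bar\tau$, and this vector is entire in $s$. Put
$$R(F)(gz_t)=\sum_{\tau\in\mathcal E}\sum_{s_0}\operatorname*{Res}_{s=s_0}\ t^{-s}L^S(s,A\times\tau)\,Z^0_\tau(s,F)(g).$$
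The sum is finite by (a). Translating $F$ by $g_1z_t$ translates $Z^0_\tau(s,F)$ by $g_1$ and multiplies it by $t^{-s}$. Hence $R$ commutes with translations. By integration by parts it commutes with derivatives, so the vectors that occur are smooth. Property (2) is clear.

By (a), (b) and the Phragmén–Lindelöf principle, each $L^S(s,A\times\tau)$ grows polynomially in vertical strips. If $r\ge2$ it is entire, because every $\tau_i$ then has rank less than $n$. Mellin inversion and a shift of the contour in (3.2) give, for every $\varphi$,
$$\int_{[G]}(\Theta(F)-R(F))(gz_t)\,\varphi(g)\,dg=\frac1{2\pi i}\int_{\mathrm{Re}\,s=-\sigma}Z(s,F,\varphi)\,t^{-s}ds.$$
Apply (3.1) for each $t$, and then Parseval's formula in $t$ for each $\varphi$. This gives (1). ∎

### 3.3. Additive twists of small height

For $X\ge1$ let $\underline X$ be the idele equal to $X$ at the archimedean places and to $1$ elsewhere. Its norm is $Y=X^d$. For a column $\alpha\in\mathbb A^n$ put
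$$F_{X,\alpha}(g)=F(\underline X^{-1}g)\,\psi(eg\alpha),\qquad h_X(\alpha)=\prod_v\max(1,\|\underline X_v\alpha_v\|_v).$$
Since $\kappa<n+1$, we can fix $\theta$ with
$$\frac n{n+1}<\theta<\frac n\kappa\le1. \tag{3.3}$$

**Proposition 3.2.** *Fix $F\in\mathcal T$, $c>0$ and $N>0$. Uniformly for $h_X(\alpha)\le cY^\theta$,*
$$\Theta(F_{X,\alpha})(1)=R(F_{X,\alpha})(1)+O(Y^{-N}).$$

*Proof.* We may assume that $F$ is elementary. Write $E=F_{X,\alpha}$, and split $h=h_X(\alpha)$ into its archimedean and finite parts $h_\infty$ and $h_f$. Let $\sigma$ be large. Implied constants may depend on $F$ and $\sigma$. The letter $B$ denotes exponents that are independent of $\sigma$, $X$ and $\alpha$.

*Step 1: passage to $E^\flat$.* Let $L_f$ and $\epsilon_f$ be the products of the $L(s+z_{v,j},\tau_v)$ and of the $\epsilon(s+z_{v,j},\tau_v,\psi_v)$, over all $j$ and all finite $v$. Let $L_f^\vee$ be the dual product. Apply Theorem 2.1 at every finite place. For $s=-\sigma+iy$ this gives
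$$Z(s,E,\varphi)=\pm\frac{L_f(s)}{\epsilon_f(s)L_f^\vee(1-s)}\,Z(s,E^\flat,\varphi).$$
On this line, $L_f^\vee(1-s)^{-1}$ and the factors of $L_f(s)$ at $S$ are bounded uniformly in $\tau$. By (2.1), $|\epsilon_f(s)|\gg C_f(\tau)^{n(\sigma-b)}$. By Proposition 2.1, only those $\tau$ with $C_f(\tau)\ll h_f$ contribute. So (b) gives
$$|Z(s,E,\varphi)|\ll h_f^{(\kappa-n)\sigma+B}\,C_\infty(\tau_y)^{\kappa\sigma}\,|Z(s,E^\flat,\varphi)|.$$

Put $M=\lceil\kappa\sigma\rceil$ and $H=E^\flat|\det|^{-\sigma}$. We use Proposition 3.1(1) on the left. On the right we use Lemma 2.2(1), integration by parts and (3.1). The result is
$$\big\|(\Theta(E)-R(E))|\det|^{-\sigma}\big\|_2\ll h_f^{(\kappa-n)\sigma+B}\sum_{\mathcal Z\in\mathfrak z_M}\|\Theta(\mathcal ZH)\|_2, \tag{3.4}$$
with norms taken on $G(k)\backslash G(\mathbb A)$.

*Step 2: a bound for $\Theta(\mathcal ZH)$.* Apply Lemma 2.2(2) with $\beta=X\alpha_\infty$. The archimedean factor of $\mathcal ZH$ is $O(Y^{-n\sigma}h_\infty^M)$. It is supported in $XU(k_\infty)\Omega$ for a fixed compact set $\Omega$.

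Let $a_0$ be a finite idele with $|a_0|_v=(c_vh_v)^{-1}$, and put $K_f=\prod_vG(\mathfrak o_v)$. By (2.2), the finite factor is supported on the cosets $U(\mathbb A_f)a_0a'K_f$, where $a'$ is diagonal and $a'^{-1}$ is integral. The number $m=|\det a'|$ is a positive integer, and there are $O(m^B)$ cosets for each $m$. On such a coset the finite factor is
$$O\big((h_fm)^B(h_f^n/m)^\sigma\big).$$

Next we count the terms of $\Theta(\mathcal ZH)(g)$ that come from one coset. Write $U(\mathbb A)=U(k)\Omega_U$ with $\Omega_U$ compact, and put $\mathcal K=\Omega_U(\Omega\times a'K_f)$. Since $\underline Xa_0$ is central, the number of terms is at most $\#(G(k)\cap\mathcal K\mathcal K^{-1})$. A matrix in this set has bounded archimedean entries, and it becomes integral after multiplication by a fixed multiple of $m$. So there are $O(m^B)$ terms.

Finally, each coset confines $\log|\det g|$ to an interval of bounded length, and $[G]$ has finite volume. Summing over the cosets, we get for large $\sigma$
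$$\|\Theta(\mathcal ZH)\|_2\ll Y^{-n\sigma}h_\infty^Mh_f^{n\sigma+B}\sum_{m\ge1}m^{B-\sigma}\ll Y^{-n\sigma}h_\infty^Mh_f^{n\sigma+B}.$$
Together with (3.4), this yields
$$\big\|(\Theta(E)-R(E))|\det|^{-\sigma}\big\|_2\ll h^B(h^\kappa/Y^n)^\sigma. \tag{3.5}$$

*Step 3: the value at the identity.* The function $E$ is right invariant under a subgroup of $K_f$ of index $O(h_f^{n^2})$. An archimedean derivative of $E$ of order $j$ is a linear combination of functions $F'_{X,\alpha}$, with coefficients $O(h_\infty^j)$ and with $F'$ in a fixed finite set. So (3.5) also holds for derivatives up to any fixed order, with a larger $B$.

Sobolev's inequality near the identity now gives
$$|\Theta(E)(1)-R(E)(1)|\ll h^B(h^\kappa/Y^n)^\sigma\ll Y^{B-(n-\kappa\theta)\sigma}.$$
Since $\kappa\theta<n$, it remains to take $\sigma$ large. ∎

## 4. The converse theorem

For $\gamma\in G(k)$ the row $e\gamma$ is rational. Hence
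$$\Theta(F_{X,\alpha+r})(1)=\Theta(F_{X,\alpha})(1)\qquad(r\in k^n). \tag{4.1}$$
We combine this periodicity with Proposition 3.2.

### 4.1. Rational approximation

**Lemma 4.1.** *Fix $c,L>1$, and let $X$ be sufficiently large.*

(1) *For every $\alpha\in\mathbb A^n$ there is $r\in k^n$ with $h_X(\alpha+r)\ll Y^{n/(n+1)}$.*

(2) *If $c^{-1}Y^\theta\le h_X(\alpha)\le cY^\theta$, there is $r\in k^n$ with $h_X(\alpha+r)\ll_{c,L}Y^\theta$ and $\|\alpha_{v_0}+r\|_{v_0}\ge L$.*

*Proof.* For $\xi=(x,r)\in k_v\times k_v^n$ put
$$\|\xi\|_v'=\max\big(|x|_v,\|\underline X_v(x\alpha_v+r)\|_v\big).$$
For nonzero rational $\xi$ put $H(\xi)=\prod_v\|\xi\|'_v$. By the product formula, $H$ is constant on lines. Moreover
$$H(x,r)=h_X(\alpha+r/x)\ \text{ if }x\ne0,\qquad H(0,r)\ge Y.$$

For $T>0$, let $\mathcal B(T)\subset\mathbb A^{n+1}$ be defined by $\|\xi\|'_v\le1$ at the finite places and $\|\xi\|'_v\le|T|_v$ at the archimedean places. Its volume is a constant times $T^{d(n+1)}Y^{-n}$. By Minkowski's theorem it contains a nonzero rational point $\xi_1$ for some $T$ with $T^d\asymp Y^{n/(n+1)}$. Then $H(\xi_1)\le T^d<Y$, so the first coordinate of $\xi_1$ is nonzero. This proves (1).

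For (2), Minkowski's theorem in one variable gives a nonzero rational point $\xi_2=(x_2,0)$ in $\mathcal B(T')$, where $T'^d\asymp Y^\theta$. For large $X$ we have $\xi_1\in\mathcal B(T')$ and $H(\xi_1)<h_X(\alpha)=H(\xi_2)$. So $\xi_1$ and $\xi_2$ are linearly independent.

Choose $\eta=c_1\xi_1+c_2\xi_2$, with $c_i\in k_{v_0}$, whose first coordinate is zero and with $\|\eta\|'_{v_0}=1$. By strong approximation and the compactness of $\mathbb A/k$, there are $c_i'\in k$ that satisfy $|c_i'-c_i|_{v_0}\le L^{-1}$, are integral at the other finite places, and are $O_L(1)$ at the archimedean places.

Put $\xi=(x,r')=c_1'\xi_1+c_2'\xi_2$. Then $\|\xi\|'_{v_0}=1$, $|x|_{v_0}\le L^{-1}$ and $H(\xi)\ll Y^\theta$. Since $\theta<1$, we have $x\ne0$. Thus $r=r'/x$ has the required height, and $\|\alpha_{v_0}+r\|_{v_0}=|x|_{v_0}^{-1}\ge L$. ∎

### 4.2. Existence of a pole

**Proposition 4.1.** *The map $R$ is not zero.*

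*Proof.* Choose a pure tensor $F$ with $F(1)\ne0$ and $F_v=F_v^\circ$ for $v\notin S$. Only finitely many classes $\gamma\in U(k)\backslash P(k)$ have $F(\gamma)\ne0$. Shrinking the support of $F_{v_0}$, we may assume that only the trivial class does.

Let $X$ be a large positive integer, so close to $1$ at the finite places $v\in S$ that $F_v(Xg)=F_v(g)$ there. The elements $\gamma\in G(k)$ with $e\gamma=Xe$ form the set $XP(k)$. Therefore
$$\int_{(\mathbb A/k)^n}\Theta(F_{X,\alpha})(1)\,\psi(-Xe\alpha)\,d\alpha=\sum_{\gamma\in U(k)\backslash P(k)}F(\underline X^{-1}X\gamma)=F(1)\prod_{v\notin S}\omega_v(X).$$
By (1.1), the right side has absolute value at least $|F(1)|Y^{-nb}$.

Suppose that $R=0$. By (4.1), Lemma 4.1(1) and Proposition 3.2, the integrand is $O(Y^{-N})$ for every $N$, uniformly in $\alpha$. This is a contradiction. ∎

### 4.3. Structure of the polar part

**Proposition 4.2.** *Let $v\notin S$. Let $F=F^v\otimes F_{W,\Phi}\in\mathcal T$ be a pure tensor, with $W\in\mathcal W_v$ and $\widehat\Phi(0)=0$. Then $R(F)=0$.*

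*Proof.* The set of such $F$ is stable under right translation, so it is enough to show that $R(F)(1)=0$.

Let $\varpi$ be a uniformizer at $v$ and write $q=q_v$. Put $E=F^v\otimes F_{W,\mathbf 1_{\mathfrak o^n}}$. By Propositions 2.2 and 3.1(2), there is $L$ such that $R(E_{X,\alpha'})=0$ whenever $\|\alpha'_{v_0}\|\ge L$.

For a large integer $j$ take $X=q^{j/(d\theta)}$, so that $Y^\theta=q^j$. Let $\alpha\in-\varpi^{-j}\,\mathrm{supp}\,\widehat\Phi$, regarded as an adelic vector that is zero away from $v$. Since $\widehat\Phi$ vanishes near $0$, we have $h_X(\alpha)\asymp Y^\theta$.

Let $r$ be given by Lemma 4.1(2). Proposition 3.2 applies to both $\alpha$ and $\alpha+r$. By (4.1) we obtain, for every $N$ and uniformly in $\alpha$,
$$R(E_{X,\alpha})(1)=R(E_{X,\alpha+r})(1)+O(q^{-jN})=O(q^{-jN}). \tag{4.2}$$

For large $j$, Fourier inversion gives
$$\Phi(\varpi^{-j}x)=\mathbf 1_{\mathfrak o^n}(x)\int\widehat\Phi(y)\,\psi(-x\varpi^{-j}y)\,dy.$$
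This is a finite linear combination of the functions $\mathbf 1_{\mathfrak o^n}(x)\psi(x\alpha)$ with $\alpha$ as above. The absolute values of the coefficients have sum at most $\|\widehat\Phi\|_1$.

Let $z$ be the central element equal to $\varpi^{-1}$ at $v$, to $q^{-1/(d\theta)}$ at the archimedean places, and to $1$ elsewhere. The translate of $F$ by $z^j$ is $\omega_v(\varpi)^{-j}$ times the same linear combination of the $E_{X,\alpha}$. So (4.2) gives, for every $N$,
$$R(F)(z^j)=O(q^{-jN})\qquad(j\to+\infty).$$

Since $R(F)\in\mathcal A$, the function $j\mapsto R(F)(z^j)$ on $\mathbb Z$ is a finite sum $\sum_i p_i(j)\lambda_i^j$, with polynomials $p_i$ and nonzero $\lambda_i$. Such a function can decay faster than every exponential only if it is identically zero. Taking $j=0$ gives $R(F)(1)=0$. ∎

### 4.4. Sufficiency in Theorem 1.2

Let $v\notin S$ and $g\in G(k_v)$. The function $\mathbf 1_{\mathfrak o^n}(xg)-|\det g|^{-1}\mathbf 1_{\mathfrak o^n}(x)$ has integral zero. By Proposition 4.2, the map
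$$W\longmapsto|\det|\cdot R(F^v\otimes F_{W,\mathbf 1_{\mathfrak o^n}})$$
therefore commutes with $G(k_v)$. The same proposition shows that $R(F^v\otimes F_{W,\Phi})$ depends on $\Phi$ only through $\widehat\Phi(0)$.

Each $\mathcal W_v$ is generated by $W_v^\circ$. Hence the image of $R$ is spanned by translates of the functions $R(F)$ with $F_v=F_v^\circ$ for all $v\notin S$. By Proposition 4.1, one of these functions is nonzero. For this $F$, the function $|\det|\,R(F)$ is spherical at every $v\notin S$, and it is a Hecke eigenfunction with parameter $A_v$.

Expand it as a finite sum of terms $\phi_{\tau,s_0,j}|\det|^{1-s_0}(\log|\det|)^j$ with $\phi_{\tau,s_0,j}\in\bar\tau$. Choose a pair $(\tau,s_0)$ that occurs, and take the largest $j$ for this pair. Then $\phi_{\tau,s_0,j}|\det|^{1-s_0}$ is a Hecke eigenfunction with the same eigenvalues. So the cuspidal representation
$$\Pi=\bar\tau\otimes|\det|^{1-s_0}$$
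has Satake parameter $A_v$ at every $v\notin S$.

It remains to undo the enlargement of $S$. Given a place $v$ outside the original set, choose $\psi$ with conductor $\mathfrak o_v$ at $v$, and choose $v_0\ne v$. The enlarged set can then be taken to avoid $v$. By strong multiplicity one [JS], all these choices give the same $\Pi$. Hence $\Pi$ has the required parameters outside the original $S$. ∎

## 5. Functional equations with unknown root numbers

### 5.1. Growth in the left half-plane

**Lemma 5.1.** *Let $\Pi$ satisfy the hypotheses of Theorem 1.3, and let $S$ contain its archimedean and ramified places. Then its Satake parameters outside $S$ satisfy* (a) *and* (b).

*Proof.* Inverse local factors are entire of finite order, so (a) holds. For (b) we may assume that $\kappa\ge n$. By (1.2),
$$L^S(-\sigma,\Pi\times\tau)=w(\tau)D(\tau)^{1/2+\sigma}L^S(1+\sigma,\Pi^\vee\times\tau^\vee)\prod_{v\in S}\frac{L(1+\sigma,\Pi_v^\vee\times\tau_v^\vee)}{L(-\sigma,\Pi_v\times\tau_v)}.$$

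The exponents of $\tau_v$ are bounded in terms of $n$. So for fixed large $\sigma$, the Euler product on the right and the quotients at the finite places are bounded uniformly in $\tau$.

The archimedean parameters of $\Pi\times\tau$ are those of $\tau$, each taken $n$ times and shifted by bounded amounts. By Stirling's formula, the archimedean quotients contribute $O_\sigma(C_\infty(\tau)^{n\sigma+B})$, with $B$ independent of $\sigma$.

Altogether $L^S(-\sigma,\Pi\times\tau)\ll_\sigma C(\tau)^{\kappa\sigma+B}$. For large $\sigma$ this gives (b), with any exponent strictly between $\kappa$ and $n+1$. ∎

*Necessity in Theorem 1.2.* Let $\Pi$ be cuspidal. By Rankin–Selberg theory ([JPSS], [JS], [CPS3]), $L(s,\Pi\times\tau)$ is meromorphic of finite order with at most two poles. It is entire unless $\tau$ is a twist of $\Pi^\vee$ by a power of $|\det|$.

It satisfies (1.2), where $D(\tau)$ is the conductor of the pair times a power of the discriminant, and $|w(\tau)|$ is a fixed power of $D(\tau)$. By [BH], $D(\tau)\ll C_f(\tau)^n$. So Lemma 5.1 applies. ∎

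### 5.2. The proof of Theorem 1.3

Let $S$ consist of the archimedean places and the ramified places of $\Pi$. Lemma 5.1 and Theorem 1.2 give a cuspidal $\Pi'$ with $\Pi'_v\cong\Pi_v$ outside $S$. At the finite places of $S$ we follow the method of [JiS, §§3.2 and 3.5].

For $\tau\in\mathcal C(n)$ put
$$r_v(s)=\frac{\gamma(s,\Pi_v\times\tau_v,\psi_v)}{\gamma(s,\Pi'_v\times\tau_v,\psi_v)}.$$
Comparing (1.2) with the functional equation for $\Pi'$, we see that $\prod_{v\in S}r_v(s)$ is an exponential function.

Fix a finite $v\in S$ and a unitary supercuspidal representation $\rho$ of $\mathrm{GL}_m(k_v)$, $m\le n$. Up to an unramified twist, $\rho$ is the component at $v$ of some $\tau\in\mathcal C(n)$ [H, Appendice 1]. Twist $\tau$ by a unitary Hecke character that is unramified at $v$ and sufficiently ramified at the other finite places of $S$. The quotients at those places then become monomials.

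The zeros and poles of the archimedean quotients lie in a horizontal strip, while $r_v$ is periodic in the imaginary direction. Hence $r_v$ has no zeros or poles.

For a supercuspidal representation $\rho'$, let $\Delta(\rho')$ be its multiplicity in the supercuspidal support of $\Pi_v$ minus its multiplicity in that of $\Pi_v'$. The factor $\gamma(s,\rho'\times\rho,\psi_v)$ has a zero at $s_0$ exactly when $\rho'\cong\rho^\vee|\det|^{-s_0}$. It has a pole there exactly when $\rho'\cong\rho^\vee|\det|^{1-s_0}$. These zeros and poles are simple [JPSS].

By multiplicativity of gamma factors, $\Delta(\rho')=\Delta(\rho'|\det|)$ for every $\rho'$. Since $\Delta$ has finite support, it is zero. Thus $\Pi_v$ and $\Pi'_v$ have the same supercuspidal support. There is only one generic representation with a given support, and $\Pi'_v$ is generic. So $\Pi_v\cong\Pi'_v$ whenever $\Pi_v$ is generic. ∎
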